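\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Distance sets without intervals and the exponent $(d+1)/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\ge2$ we construct a compact subset of $\R^d$ of Hausdorff dimension $(d+1)/2$ none of whose pinned Euclidean distance sets contains an interval. Hence the pinned form of Falconer's conjecture becomes false if positive measure is replaced by non-empty interior. We also show that the Mattila--Sj\"olin exponent $3/2$ is the exact threshold for intervals of unpinned distances for Baire typical $C^2$ and $C^3$ norms of positive curvature in the plane. Finally, we prove that the Peres--Schlag bound for the set of directions in which a projection to a line has empty interior is attained for all values of the parameters. All the examples come from one theorem on sets avoiding relations that are bi-affine in suitable coordinates.
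\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and summary of main results}

\subsection{Introduction}

A basic question of geometric measure theory is how large a set $A\subset\R^d$ must be in order to determine an open set of configurations of a given kind. The model case concerns the distance set and the pinned distance sets
\[
D(A)=\{|x-y|:x,y\in A\},\qquad D_x(A)=\{|x-y|:y\in A\}.
\]
Falconer \cite{Falconer85} proved that $D(A)$ has positive measure if $\dim A>(d+1)/2$. He showed by a lattice example that this can fail in dimension $d/2$, and conjectured that $\dim A>d/2$ is enough. For positive measure, the exponent $(d+1)/2$ was later lowered, also in the pinned problem. Some $D_x(A)$ with $x\in A$ has positive measure as soon as $\dim A>d/2+1/3$, by work of Liu \cite{Liu19}, and as soon as $\dim A>5/4$ in the plane, by work of Guth, Iosevich, Ou and Wang \cite{GIOW20}.

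Much less is known about intervals. Mattila and Sj\"olin \cite{MS99} proved that $D(A)$ contains an interval if $\dim A>(d+1)/2$. Their theorem extends to smooth norms of positive curvature \cite{IMT12}, and to other functions with non-vanishing rotational curvature, such as the dot product \cite{GIT21}. Peres and Schlag \cite{PS00} found a pinned distance set containing an interval when $\dim A>(d+2)/2$. This is vacuous in the plane, where Borges, Foster, Ou and Palsson \cite{BFOP} obtained the sufficient condition $\dim A>7/4$. To our knowledge, the only lower bound for these thresholds has been Falconer's $d/2$.

For random sets the picture is complete. Shmerkin and Suomala \cite{SS} found the thresholds at which fractal percolation contains open sets of configurations of many kinds. The distance set contains an interval above dimension $1/2$, a result that goes back to Rams and Simon \cite{RS14}. Above dimension $1$ the same holds for every subset of positive natural measure. They point out that in the plane this second statement is close to what Falconer's conjecture predicts for arbitrary sets. The difference is that their theorem gives an interval and the conjecture gives positive measure. In the random model the two conclusions have the same threshold. The purpose of this paper is to show that for general sets they do not.

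\subsection{Summary of results}

Our first result concerns the Euclidean norm.

\begin{thm}\label{thm:pinned}
Let $d\ge2$. There is a compact set $A\subset\R^d$ with $\dim A=(d+1)/2$ such that $D_x(A)$ has empty interior for every $x\in A$.

Moreover, if $s,t\in[1,d]$ and $s+t=d+1$, there are compact sets $A,B\subset\R^d$ of dimensions $s$ and $t$ such that $D_x(A)$ has empty interior for every $x\in B$.
\end{thm}

Together with \cite{Liu19}, this separates the pinned thresholds for positive measure and for intervals in every dimension.

We turn to unpinned distances. For $k\in\{2,3\}$, let $\cN_k$ be the space of norms on $\R^2$ whose unit circle is a $C^k$ curve of everywhere positive curvature, with the $C^k$ topology. It is a Baire space; see \S\ref{subsec:norms}.

\begin{thm}\label{thm:norms}
Let $k\in\{2,3\}$.
\begin{enumerate}
\item For every norm in $\cN_k$ outside a meagre set, there is a compact set $A\subset\R^2$ of dimension $3/2$ such that $\|x-y\|\notin\Q$ for all distinct $x,y\in A$.
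\item For every norm in $\cN_k$ and every Borel set $A\subset\R^2$ with $\dim A>3/2$, the set $\{\|x-y\|:x,y\in A\}$ contains an interval.
\end{enumerate}
\end{thm}

The second part is the argument of Mattila and Sj\"olin, and the first part is new. Thus $3/2$ is the exact threshold for typical norms, among them norms arbitrarily $C^3$-close to the Euclidean one. There are also explicit examples in every dimension.

\begin{thm}\label{thm:explicit}
Let $d\ge2$. There are compact sets $A_1,A_2\subset\R^d$ of dimension $(d+1)/2$ with the following properties.
\begin{enumerate}
\item The set $\{x\cdot y:x,y\in A_1\}$ has empty interior.
\item The distance set of $A_2$ has empty interior for the norm with unit ball $\{x_1^2+\dots+x_{d-1}^2+|x_d|\le1\}$.
\end{enumerate}
\end{thm}

The same construction applies to orthogonal projections. Write $E(A)$ for the set of $\theta\in S^{d-1}$ such that $\{\theta\cdot y:y\in A\}$ has empty interior. Peres and Schlag \cite{PS00} proved that
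\begin{equation}\label{eq:PS}
\dim E(A)\le d+1-\dim A
\end{equation}
for Borel sets with $\dim A>2$; see also \cite[Chapter 5]{Mattila15}. The analogous bound for projections of measure zero is sharp by the examples of Kaufman and Mattila \cite{KM75}. We show that \eqref{eq:PS} is sharp as well.

\begin{thm}\label{thm:proj}
Let $2\le s\le d$. There is a compact set $A\subset\R^d$ with $\dim A=s$ and $\dim E(A)=d+1-s$.
\end{thm}

Lastly, the examples of Theorem \ref{thm:pinned} leave a large trace in fractal percolation.

\begin{cor}\label{cor:perc}
Let $F\subset[0,1]^d$ be dyadic fractal percolation of dimension $\beta>(d+1)/2$. Almost surely on $F\ne\varnothing$, for each $t<\beta-(d-1)/2$ there is a compact set $A\subset F$ with $\dim A\ge t$ such that $D_x(A)$ has empty interior for all $x\in A$.
\end{cor}

\begin{rems}
\begin{enumerate}
\item We do not settle the unpinned problem for the Euclidean norm, where the threshold remains between $d/2$ and $(d+1)/2$. Nor do we prove that Theorem \ref{thm:pinned} is optimal.
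\item The norm in Theorem \ref{thm:explicit}(2) comes from Valtr \cite{Valtr}. Iosevich and Senger \cite{IS16} used it to show that the incidence estimate behind Falconer's theorem fails below $(d+1)/2$. In their example one distance occurs too often. We need the opposite phenomenon, namely that a dense set of distances does not occur at all.
\item Bishop, Drillick and Ntalampekos \cite{BDN21} constructed strictly convex $C^1$ norms for which a set of full dimension has a null distance set. Theorem \ref{thm:norms}(2) shows that this cannot happen in the plane for $C^2$ norms of positive curvature.
\end{enumerate}
\end{rems}

\subsection{General strategy}

Consider the equation $u\cdot v=1/2$ in $\R^d\times\R^d$. If $u=p/q$ and $v=p'/q'$ with $q,q'$ odd and of size $Q$, then $u\cdot v$ misses $1/2$ by at least a constant times $Q^{-2}$. So the equation has no solutions in a small $Q^{-2}$-neighbourhood of these points. A fixed denominator gives about $Q^d$ points in the unit cube, and leads to Falconer's exponent $d/2$. Letting the denominator vary gives nearly $Q^{d+1}$ points, and leads to $(d+1)/2$.

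We quantify the size of these neighbourhoods by a Sobolev norm, which is stable under smooth changes of variable. This lets us use the gap at $1/2$ in countably many coordinate systems in succession. For pinned distances the coordinates come from inversions, which turn the spheres through a given point into hyperplanes. For typical norms they come from approximating the unit circle by arcs of parabolas.

The measures on rational points that we use are those of Kaufman's proof of the Jarn\'{\i}k--Besicovitch theorem \cite{Kaufman81}. Removing countably many configurations at widely separated scales is the scheme of Keleti \cite{Keleti} and M\'ath\'e \cite{Mathe}, and M\'ath\'e also exploits gaps in the values of integer polynomials. The exponent $3/2$ has a finite field counterpart in the independent sets of Mubayi and Williford \cite{MW07}.

\section{Notation}

We write $\dim$ for Hausdorff dimension, $e(t)=\exp(2\pi it)$, and $x=(x',x_d)\in\R^{d-1}\times\R$. The letter $C$ denotes constants that are independent of the running index $n$. For a distribution $f$ on $\R^d$ and a smooth $\Z^d$-periodic function $g$, put
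\[
\|f\|_\sigma^2=\int|\widehat f(\xi)|^2(1+|\xi|)^{\sigma-d}\,d\xi,\qquad
[g]_\sigma^2=\sum_{k\in\Z^d}|\widehat g(k)|^2(1+|k|)^{\sigma-d}.
\]
Here $d$ is always the dimension of the space on which the function lives. Thus $\|\cdot\|_\sigma$ is the norm of the Sobolev space $H^{(\sigma-d)/2}$, and it increases with $\sigma$. We use four standard facts.

\begin{enumerate}
\item[(F1)] If $0<\sigma<d$ and $\mu$ is a non-zero compactly supported measure with $\|\mu\|_\sigma<\infty$, then $\dim\spt\mu\ge\sigma$. Conversely, a Borel set of dimension greater than $\sigma$ carries such a measure \cite[Chapters 2 and 3]{Mattila15}.
\item[(F2)] If $\Phi\colon U\to U'$ is a $C^\infty$ diffeomorphism and $K\subset U'$ is compact, then $\|f\circ\Phi\|_\sigma\le C\|f\|_\sigma$ for all smooth $f$ supported in $K$ \cite[Chapter 4]{Taylor}.
\item[(F3)] If $\phi\in C_c^\infty(\R^d)$, then $\|\phi g\|_\sigma\le C[g]_\sigma$ for smooth periodic $g$. This follows by applying Cauchy--Schwarz to $\widehat{\phi g}(\xi)=\sum_k\widehat g(k)\widehat\phi(\xi-k)$.
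\item[(F4)] A compact set of dimension at least $s$ has a compact subset of dimension exactly $s$ \cite[Chapter 8]{Mattila95}.
\end{enumerate}

The avoidance properties that we construct pass to subsets. By (F4), it therefore suffices to prove lower bounds for the dimensions of the avoiding sets.

\section{Preliminaries on rational points}

\begin{defn}
Let $0<s\le d$ and let $U\subset\R^d$ be open. An \emph{$s$-sieve} on $U$ is a sequence of non-negative functions $g_n\in C^\infty(U)$ such that
\[
\|\phi(g_n-1)\|_\sigma\to0\quad\text{for all }\phi\in C_c^\infty(U)\text{ and all }\sigma<s.
\]
\end{defn}

By (F2), the composition of an $s$-sieve with a diffeomorphism is again an $s$-sieve.

Fix a non-negative $\psi\in C_c^\infty(B(0,1))$ with integral $1$, and let $\psi_\delta(x)=\delta^{-d}\psi(x/\delta)$. Given $0<s\le d$, $0<c<1$ and a large integer $n$, set
\[
Q=2^{ns/(d+1)},\qquad\delta=c2^{-n},
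\]
and let $\cP$ be the set of odd primes in $[Q,2Q]$. Define
\begin{equation}\label{eq:G}
G_n^s(x)=\frac1{|\cP|}\sum_{q\in\cP}q^{-d}\sum_{p\in\Z^d}\psi_\delta(x-p/q).
\end{equation}

\begin{lemma}\label{lem:sieve}
For each $\sigma<s$ there is $\e>0$ such that $[G_n^s-1]_\sigma^2\le C2^{-\e n}$. In particular, $(G_n^s)$ is an $s$-sieve on $\R^d$.
\end{lemma}

\begin{proof}
We may assume $\sigma>0$. Fix $\tau\in(\sigma,s)$. Let $\omega(k)$ be the number of $q\in\cP$ with $k\in q\Z^d$. Then
\[
\widehat{G_n^s}(k)=\widehat\psi(\delta k)\,\omega(k)/|\cP|,
\]
which equals $1$ at $k=0$. For $k\ne0$ we have $2^{\omega(k)}\le|k|$, and so $\omega(k)^2\le C|k|^{\tau-\sigma}\omega(k)$. The rapid decay of $\widehat\psi$ gives
\[
\sum_{\ell\in\Z^d\setminus\{0\}}|\widehat\psi(\eta\ell)|^2|\ell|^{\tau-d}\le C\eta^{-\tau}\quad\text{for all }\eta>0.
\]
Consequently,
\[
[G_n^s-1]_\sigma^2\le\frac C{|\cP|^2}\sum_{q\in\cP}\sum_{\ell\ne0}|\widehat\psi(\delta q\ell)|^2|q\ell|^{\tau-d}\le\frac{C}{|\cP|}\,Q^{-d}\delta^{-\tau}.
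\]
By Chebyshev's estimate, $|\cP|\ge C^{-1}Q/\log Q$. Since $Q^{d+1}=2^{ns}$, the right-hand side is at most $Cn2^{-(s-\tau)n}$. The last claim follows from (F3).
\end{proof}

By an \emph{integer form} we mean a function
\[
\cB(u,v)=u\cdot Mv+a\cdot u+b\cdot v,\qquad u,v\in\R^d,
\]
where the matrix $M$ and the vectors $a,b$ have integer entries.

\begin{lemma}\label{lem:gap}
Let $\cB$ be an integer form, let $R\ge1$, and let $s,t\in[1,d]$ satisfy $s+t=d+1$. If $c$ is small enough in terms of $\cB$ and $R$, then for all large $n$,
\[
\cB(u,v)\ne\tfrac12\quad\text{whenever }u\in\spt G_n^s,\ v\in\spt G_n^t\text{ and }|u|,|v|\le R.
\]
\end{lemma}

\begin{proof}
The points $u$ and $v$ lie within $c2^{-n}$ of points $p/q$ and $p'/q'$, where $q$ and $q'$ are odd. Since $s+t=d+1$, we have $qq'\le4\cdot2^n$. The number $qq'\cB(p/q,p'/q')$ is an integer, and $qq'/2$ is not. Hence
\[
\bigl|\cB(p/q,p'/q')-\tfrac12\bigr|\ge\frac1{2qq'}\ge\frac{2^{-n}}8.
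\]
On the other hand, $|\cB(u,v)-\cB(p/q,p'/q')|\le C_{\cB,R}\,c2^{-n}$.
\end{proof}

\section{A class of relations and the sets that avoid them}

\subsection{Limits of refinements}

Our sets will be decreasing intersections of supports of smooth functions. Let $f\in C_c^\infty(\R^d)$ be non-negative. A \emph{$(\sigma,\e)$-refinement} of $f$ is a non-negative smooth function $f'$ with
\[
\spt f'\subset\spt f\quad\text{and}\quad\|f'-f\|_\sigma\le\e.
\]

\begin{lemma}\label{lem:limit}
Let $0<s\le d$, and let $f_0\in C_c^\infty(\R^d)$ be non-negative and not identically zero. There are $\sigma_j<s$ and $\e_j>0$ with the following property. If $f_j$ is a $(\sigma_j,\e_j)$-refinement of $f_{j-1}$ for all $j\ge1$, then $\bigcap_j\spt f_j$ has dimension at least $s$.
\end{lemma}

\begin{proof}
Take $0<\sigma_j\uparrow s$ and $\e_j=2^{-j-1}\|f_0\|_{\sigma_1}$. For each $\sigma<s$, the sequence $(f_j)$ is Cauchy for $\|\cdot\|_\sigma$. Its limit $\mu$ is a non-negative distribution, hence a measure, and it is supported on $\bigcap_j\spt f_j$. It is non-zero because $\|\mu-f_0\|_{\sigma_1}\le\frac12\|f_0\|_{\sigma_1}$. Now apply (F1).
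\end{proof}

Sieves produce refinements as follows. Let $(g_n)$ be an $s$-sieve on $U$, and let $V$ be an open set with compact closure in $U$. Choose $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ on $V$. Given $\sigma<s$ and $\e>0$, the function
\begin{equation}\label{eq:step}
f'=f\cdot\bigl(1+\chi(g_n-1)\bigr)
\end{equation}
is a $(\sigma,\e)$-refinement of $f$ for all large $n$. It satisfies $V\cap\spt f'\subset\spt g_n$.

We can also remove any closed set $N$ of Lebesgue measure zero. Take smooth functions $0\le g_n\le1$ that vanish near $N\cap\spt f$ and equal $1$ outside its $(1/n)$-neighbourhood. For $\sigma\le d$ we have
\[
\|fg_n-f\|_\sigma\le\|fg_n-f\|_{L^2}\to0.
\]
So for large $n$, the function $fg_n$ is a $(\sigma,\e)$-refinement of $f$ whose support misses $N$.

\subsection{Flat relations}

\begin{defn}
A set $Z\subset\R^d\times\R^d$ is \emph{flat} if for each $(a,b)\in Z$ there are open sets $U\ni a$ and $U'\ni b$, $C^\infty$ diffeomorphisms $\Phi$ and $\Psi$ of $U$ and $U'$ onto open subsets of $\R^d$, and an integer form $\cB$, such that
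\[
\cB(\Phi(x),\Psi(y))=\tfrac12\quad\text{for all }(x,y)\in Z\cap(U\times U').
\]
\end{defn}

Subsets of flat sets are flat.

\begin{prop}\label{prop:local}
Let $Z$ be flat and let $(a,b)\in Z$.
\begin{enumerate}
\item If $a\ne b$, there are open sets $V\ni a$ and $V'\ni b$ with the following property. For all $\sigma<(d+1)/2$ and $\e>0$, every non-negative $f\in C_c^\infty(\R^d)$ has a $(\sigma,\e)$-refinement $f'$ such that $\spt f'\times\spt f'$ misses $Z\cap(V\times V')$.
\item Let $s,t\in[1,d]$ with $s+t=d+1$. There are open sets $V\ni a$ and $V'\ni b$ with the following property. For all $\sigma<s$, $\tau<t$ and $\e>0$, any non-negative $f,h\in C_c^\infty(\R^d)$ have a $(\sigma,\e)$-refinement $f'$ and a $(\tau,\e)$-refinement $h'$, respectively, such that $\spt f'\times\spt h'$ misses $Z\cap(V\times V')$.
\end{enumerate}
\end{prop}

\begin{proof}
Shrink $U$ and $U'$ so that $\Phi(U)$ and $\Psi(U')$ lie in a ball $B(0,R)$. Choose $c$ by Lemma \ref{lem:gap}. By Lemma \ref{lem:sieve}, the functions
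\[
g_n=G_n^s\circ\Phi\quad\text{and}\quad g_n'=G_n^t\circ\Psi
\]
form an $s$-sieve on $U$ and a $t$-sieve on $U'$. By Lemma \ref{lem:gap}, no point of $Z$ belongs to $\spt g_n\times\spt g_n'$.

Let $V$ and $V'$ be neighbourhoods of $a$ and $b$ with compact closures in $U$ and $U'$, and let $\chi$ and $\chi'$ be corresponding cutoffs. For (2), apply \eqref{eq:step} to $f$ with $g_n$ and to $h$ with $g_n'$, using the same large $n$.

For (1), take $s=t=(d+1)/2$, and choose $U$ and $U'$ disjoint from the start. The function
\[
f'=f\cdot\bigl(1+\chi(g_n-1)+\chi'(g_n'-1)\bigr)
\]
is then non-negative. It equals $fg_n$ on $V$ and $fg_n'$ on $V'$, and $\|f'-f\|_\sigma\to0$ as $n\to\infty$.
\end{proof}

The following is our main abstract result.

\begin{thm}\label{thm:abstract}
Let $Z_1,Z_2,\ldots\subset\R^d\times\R^d$ be flat, and let $N_1,N_2,\ldots\subset\R^d$ be closed sets of measure zero.
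\begin{enumerate}
\item There is a compact set $A\subset\R^d\setminus\bigcup_jN_j$ of dimension $(d+1)/2$ such that $(x,y)\notin\bigcup_jZ_j$ for all distinct $x,y\in A$.
\item If $s,t\in[1,d]$ and $s+t=d+1$, there are compact sets $A,B\subset\R^d\setminus\bigcup_jN_j$ of dimensions $s$ and $t$ such that $A\times B$ misses $\bigcup_jZ_j$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), cover the off-diagonal part of each $Z_j$ by countably many of the sets $V\times V'$ from Proposition \ref{prop:local}(1). This gives countably many tasks. Each task is to avoid one set $Z_j\cap(V\times V')$, or to remove one set $N_j$. Arrange the tasks in a sequence, and let $f_0$ be any non-zero, non-negative function in $C_c^\infty(\R^d)$. Perform the $i$-th task by a $(\sigma_i,\e_i)$-refinement, with the parameters from Lemma \ref{lem:limit}.

Supports decrease, so a completed task stays completed. The intersection of the supports therefore has the required avoidance properties, and its dimension is at least $(d+1)/2$. Part (2) is proved in the same way, using Proposition \ref{prop:local}(2) and two sequences of functions.
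\end{proof}

\section{Linear configurations}

\subsection{Dot products}

\begin{proof}[Proof of Theorem \ref{thm:explicit}(1)]
For $r\in\Q\setminus\{0\}$, the relation $x\cdot y=r$ is flat: take $\Phi(x)=x/(2r)$, $\Psi(y)=y$ and $\cB(u,v)=u\cdot v$. Apply Theorem \ref{thm:abstract}(1) to these relations and to the null sets $\{|x|^2=r\}$. The resulting set determines no non-zero rational dot product.
\end{proof}

\subsection{Orthogonal projections}

For $w\in\R^{d-1}$, let $\pi_w(y)=w\cdot y'+y_d$. Up to a scalar, this is the projection in the direction of $(w,1)$.

Theorem \ref{thm:abstract} gives a large family of hyperplanes missing a large set. That is not enough here, because many of the hyperplanes could be parallel. We prevent this by a generic projective change of coordinates, using the averaging argument from Kaufman's proof of Marstrand's projection theorem.

\begin{lemma}\label{lem:proj}
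Let $2\le s\le d$ and $t=d+1-s$, and let $I$ be a bounded open interval. There are an $s$-sieve $(g_n)$ on the open unit ball of $\R^d$ and a $t$-sieve $(h_n)$ on $\R^{d-1}$ such that
\[
I\not\subset\pi_w(\spt g_n)\quad\text{for all }w\in\spt h_n\text{ with }|w|\le1.
\]
\end{lemma}

\begin{proof}
Fix a non-negative $\kappa\in C_c^\infty(I)$ with integral $1$. For a vector $a\in\R^{d-1}$ with $|a|\le1/2$, to be chosen later, put
\[
\Psi(y)=\frac y{1+a\cdot y'},\qquad g_n=G_n^s\circ\Psi,\qquad
h_n(w)=\int G_n^t\bigl(w+ra,\,r-\tfrac12\bigr)\kappa(r)\,dr.
\]
The map $\Psi$ is a diffeomorphism of the open unit ball onto a subset of $B(0,2)$, so $(g_n)$ is an $s$-sieve.

Consider the integer form $\cB(u,v)=u'\cdot v'-u_d+v_d$. For $u=(w+ra,\,r-\frac12)$ and $v=\Psi(y)$, a direct calculation gives
\begin{equation}\label{eq:shear}
\cB(u,v)=\frac12+\frac{\pi_w(y)-r}{1+a\cdot y'}.
\end{equation}
When $|w|\le1$ and $r\in I$, the points $u$ and $v$ lie in a ball that depends only on $I$. We choose $c$ accordingly in Lemma \ref{lem:gap}. If $w\in\spt h_n$, then by compactness there is $r\in\spt\kappa$ for which $u\in\spt G_n^t$. For this $r$, Lemma \ref{lem:gap} and \eqref{eq:shear} show that $\pi_w(y)\ne r$ for all $y\in\spt g_n$.

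It remains to choose $a$ so that $(h_n)$ is a $t$-sieve. The function $h_n-1$ is $\Z^{d-1}$-periodic, with Fourier coefficients
\[
b_n(k')=\sum_{k_d:\,(k',k_d)\ne0}(-1)^{k_d}\,\widehat{G_n^t}(k',k_d)\,\widehat\kappa(-k'\cdot a-k_d).
\]
The sum $\sum_{m\in\Z}|\widehat\kappa(x+m)|$ is bounded uniformly in $x$. So Cauchy--Schwarz gives
\[
|b_n(k')|^2\le C\sum_{k_d:\,(k',k_d)\ne0}|\widehat{G_n^t}(k',k_d)|^2\,|\widehat\kappa(k'\cdot a+k_d)|.
\]
Let $0<\sigma<t$, and recall that $t\le d-1$. We claim that for $k=(k',k_d)\ne0$,
\begin{equation}\label{eq:average}
(1+|k'|)^{\sigma-(d-1)}\int_{|a|\le1/2}|\widehat\kappa(k'\cdot a+k_d)|\,da\le C(1+|k|)^{\sigma-d}.
\end{equation}
If $|k_d|\le|k'|$, then $|k'|$ is comparable to $|k|$, and the integral is at most $C/|k'|$. If $|k_d|>|k'|$, then $|k'\cdot a+k_d|\ge|k|/4$. In that case the integral is at most $C|k|^{-d}$, and the factor in front of it is at most $1$. This proves \eqref{eq:average}.

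It follows that
\[
\int_{|a|\le1/2}[h_n-1]_\sigma^2\,da\le C[G_n^t-1]_\sigma^2,
\]
and the right-hand side is summable in $n$ by Lemma \ref{lem:sieve}. Hence, for almost every $a$, we have $[h_n-1]_\sigma\to0$ for all rational $\sigma\in(0,t)$. By (F3), any such $a$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Let $t=d+1-s$, and let $I_1,I_2,\ldots$ be the bounded open intervals with rational endpoints. Start with non-zero, non-negative smooth functions $f_0$ and $\widetilde f_0$, compactly supported in the open unit balls of $\R^d$ and $\R^{d-1}$. At step $j$, apply Lemma \ref{lem:proj} to $I_j$ and put
\[
f_j=f_{j-1}g_n,\qquad\widetilde f_j=\widetilde f_{j-1}h_n.
\]
We take $n$ so large that both are refinements of the kind required by Lemma \ref{lem:limit}, for the exponents $s$ and $t$ respectively.

Then $A=\bigcap_j\spt f_j$ and $W=\bigcap_j\spt\widetilde f_j$ have dimensions at least $s$ and $t$. For $w\in W$, the set $\pi_w(A)$ contains none of the intervals $I_j$. Pass to a compact subset of $A$ of dimension exactly $s$. The map $w\mapsto(w,1)/|(w,1)|$ is locally bi-Lipschitz, so $\dim E(A)\ge t$. The opposite inequality is \eqref{eq:PS} if $s>2$, and is trivial if $s=2$.
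\end{proof}

\section{Nonlinear configurations}

\subsection{Pinned distances}

\begin{proof}[Proof of Theorem \ref{thm:pinned}]
For $z\in\Q^d$, let
\[
Z_z=\{(x,y):y\ne z,\ |x-y|=|x-z|\}.
\]
Expanding $|(x-z)-(y-z)|^2$, we see that for $y\ne z$,
\[
|x-y|=|x-z|\iff(x-z)\cdot\frac{y-z}{|y-z|^2}=\frac12.
\]
The inversion $y\mapsto(y-z)/|y-z|^2$ is a diffeomorphism of $\R^d\setminus\{z\}$ onto its image. Therefore $Z_z$ is flat.

Apply Theorem \ref{thm:abstract}(1) to the relations $Z_z$ and the null sets $\{z\}$, for $z\in\Q^d$. Let $A$ be the resulting set, and let $x\in A$ and $z\in\Q^d$. Suppose that some $y\in A$ satisfies $|x-y|=|x-z|$. Since $z\notin A$, we have $y\ne z$ and $|x-z|>0$, so also $y\ne x$. Then $(x,y)\in Z_z$, which is impossible.

Thus $D_x(A)$ misses the set $\{|x-z|:z\in\Q^d\}$, which is dense in $[0,\infty)$. The second assertion follows in the same way from Theorem \ref{thm:abstract}(2), with the set of pins as the first factor.
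\end{proof}

\subsection{Paraboloids}

\begin{lemma}\label{lem:parab}
Let $\Gamma$ be the image of $\{z\in\R^d:z_d=|z'|^2\}$ under an invertible affine map. Then $\{(x,y):x-y\in\Gamma\}$ is flat.
\end{lemma}

\begin{proof}
Write the affine map as $z\mapsto Lz+w$. Replacing $x$ by $L^{-1}(x-w)$ and $y$ by $L^{-1}y$, we reduce to the equation $x_d-y_d=|x'-y'|^2$. This is equivalent to $\cB(\Phi(x),\Psi(y))=1/2$, where
\begin{gather*}
\Phi(x)=\bigl(2x',\,x_d-|x'|^2+\tfrac12\bigr),\qquad\Psi(y)=\bigl(y',\,y_d+|y'|^2\bigr),\\
\cB(u,v)=u'\cdot v'+u_d-v_d.\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}(2)]
For this norm, the sphere of radius $r$ is contained in the union of the two paraboloids $\pm z_d=r-|z'|^2/r$. Apply Lemma \ref{lem:parab} and Theorem \ref{thm:abstract}(1), with $r$ ranging over the positive rationals.
\end{proof}

\subsection{Typical norms in the plane}\label{subsec:norms}

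We describe a norm by the curvature of its unit circle as a function of the tangent angle. For a continuous, positive, $\pi$-periodic function $u$, put
\begin{equation}\label{eq:gamma}
\gamma_u(\theta)=-\frac12\int_\theta^{\theta+\pi}u(\varphi)^{-3}(\cos\varphi,\sin\varphi)\,d\varphi.
\end{equation}
Then
\[
\gamma_u'(\theta)=u(\theta)^{-3}(\cos\theta,\sin\theta),\qquad\gamma_u(\theta+\pi)=-\gamma_u(\theta).
\]
So the image $\Gamma_u$ of $\gamma_u$ is a centrally symmetric convex curve with curvature $u^3$. Every centrally symmetric convex $C^2$ curve of positive curvature arises in this way.

We identify $\cN_k$ with the open set of positive functions $u$ in the Banach space $C^{k-2}(\R/\pi\Z)$. The radius of curvature is $h+h''$, where $h$ is the support function. Hence this is the topology of $C^k$ convergence of support functions. By \eqref{eq:gamma}, the curve $\gamma_u$ depends continuously on $u$ in the uniform norm.

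\begin{lemma}\label{lem:approx}
Let $k\in\{2,3\}$, and let $\mathcal U\subset\cN_k$ be open and non-empty. There is a continuous, positive, $\pi$-periodic function $v$ such that $\Gamma_v$ is a finite union of closed arcs of parabolas, and $v$ is a uniform limit of elements of $\mathcal U$.
\end{lemma}

\begin{proof}
Take $u\in\mathcal U$ and a large integer $m$, and let $\theta_i=i\pi/m$. On $[\theta_i,\theta_{i+1}]$ define
\[
v(\theta)=\frac{u(\theta_i)\sin(\theta_{i+1}-\theta)+u(\theta_{i+1})\sin(\theta-\theta_i)}{\sin(\pi/m)}.
\]
This function is continuous, positive and $\pi$-periodic. On each of the intervals it has the form $b\cos(\theta-\theta_*)$ with $b>0$.

The parabola $y=ax^2$ has curvature $2a\cos^3\theta$ at the point with tangent angle $\theta$. An arc is determined up to translation by its curvature as a function of the tangent angle. Therefore each arc $\gamma_v([\theta_i,\theta_{i+1}])$ lies on a parabola.

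On each interval, $v''=-v$ is bounded independently of $m$, and $v$ agrees with $u$ at the endpoints. Hence $v$ differs from the piecewise linear interpolant of $u$ by $O(1/m)$ in $W^{1,\infty}$. It follows that $\|v-u\|_{W^{k-2,\infty}}\to0$ as $m\to\infty$. Let $\rho_\eta$ be a non-negative mollifier. Then
\[
\|v*\rho_\eta-u\|_{C^{k-2}}\le\|v-u\|_{W^{k-2,\infty}}+\|u*\rho_\eta-u\|_{C^{k-2}}.
\]
So if $m$ is large, $v*\rho_\eta\in\mathcal U$ for all small $\eta$. These functions converge uniformly to $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norms}(1)]
We use the Banach--Mazur game \cite[Theorem 8.33]{Kechris}. Two players alternately choose non-empty open subsets of $\cN_k$, each contained in the previous one. A set is comeagre if the second player can force the intersection of the chosen sets to lie in it. We describe a strategy for the second player.

Enumerate the positive rationals as $r_1,r_2,\ldots$. Fix $f_0$, and take $\sigma_j,\e_j$ from Lemma \ref{lem:limit} with $d=2$ and $s=3/2$. Suppose that $f_{j-1}$ has been constructed, and that the first player has just chosen $\mathcal U$. Let $v$ be given by Lemma \ref{lem:approx}. The set
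\[
\{(x,y)\in\spt f_{j-1}\times\spt f_{j-1}:x-y\in r_j\Gamma_v\}
\]
misses the diagonal. By Lemma \ref{lem:parab}, it is a finite union of compact flat sets. Cover each of these by finitely many of the neighbourhoods from Proposition \ref{prop:local}(1). Applying that proposition finitely many times, with tolerances adding up to at most $\e_j$, we obtain a $(\sigma_j,\e_j)$-refinement $f_j$ of $f_{j-1}$ such that the compact set
\[
K_j=\spt f_j-\spt f_j
\]
misses $r_j\Gamma_v$. The second player answers with
\[
\mathcal V_j=\{u\in\mathcal U:K_j\cap r_j\Gamma_u=\varnothing\}.
\]
The disjointness condition is open in the uniform norm. So $\mathcal V_j$ is open. It is also non-empty, because the condition holds for $v$ and $v$ is a uniform limit of elements of $\mathcal U$.

At the end of the game, $A=\bigcap_j\spt f_j$ has dimension at least $3/2$ by Lemma \ref{lem:limit}. For every $u\in\bigcap_j\mathcal V_j$, the set $A-A$ misses all the curves $r_j\Gamma_u$. In other words, $A$ determines no positive rational distance for the norm with unit circle $\Gamma_u$.
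\end{proof}

\subsection{Optimality of the results}

The matching positive result in \cite{IMT12} is stated for smooth norms. We check that the argument of \cite{MS99} needs only two derivatives in the plane.

\begin{proof}[Proof of Theorem \ref{thm:norms}(2)]
Let $\Gamma$ be the unit circle of a norm in $\cN_2$. Let $\lambda$ be the measure on $\Gamma$ for which
\[
\int_{\R^2}F(z)\,dz=\int_0^\infty r\int_\Gamma F(r\omega)\,d\lambda(\omega)\,dr.
\]
Locally, after a rotation, $\Gamma$ is a graph $(x,\varphi(x))$ with $\varphi\in C^2$ and $|\varphi''|$ bounded below. There $d\lambda=|x\varphi'(x)-\varphi(x)|\,dx$, and this density is $C^1$. The phase $\xi_1x+\xi_2\varphi(x)$ has a monotone derivative. Throughout the arc, either its first or its second derivative has modulus at least $C^{-1}|\xi|$. A partition of unity and van der Corput's lemma give
\[
|\widehat\lambda(\xi)|\le C(1+|\xi|)^{-1/2}.
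\]

If $\dim A>3/2$, then by (F1) there is a probability measure $\mu$, compactly supported in $A$, with $\|\mu\|_{3/2}<\infty$. For a mollification $\mu_\eta$, the image of $\mu_\eta\times\mu_\eta$ under $(x,y)\mapsto\|x-y\|$ has density
\[
r\int|\widehat{\mu_\eta}(\xi)|^2\,\widehat\lambda(r\xi)\,d\xi.
\]
By dominated convergence, these continuous functions converge locally uniformly on $(0,\infty)$ as $\eta\to0$. Hence the image of $\mu\times\mu$ has a continuous density on $(0,\infty)$. The density is not identically zero, because $\mu$ has no atoms. It is therefore positive on an interval. That interval lies in the distance set of the compact set $\spt\mu\subset A$.
\end{proof}

\section{Subsets of fractal percolation}

\begin{proof}[Proof of Corollary \ref{cor:perc}]
Rescale the set of Theorem \ref{thm:pinned} to a compact set $A_0\subset[0,1]^d$. It suffices to treat each rational $t$ with $0<t<\beta-(d-1)/2$. For such $t$ we have $\dim A_0>t+d-\beta$. By Hawkes' theorem \cite{Hawkes}, this inequality implies that
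\[
\dim(A_0\cap F)\ge t
\]
with positive probability.

We now use the zero-one law \cite[Lemma 3.1]{SS}. It says that if $F$ has a property with positive probability, then almost surely on $F\ne\varnothing$ the part of $F$ in some dyadic cube, rescaled to the unit cube, has that property. So almost surely on $F\ne\varnothing$, the set $F$ meets a homothetic copy of $A_0$ in a compact set $A$ of dimension at least $t$. No pinned distance set of $A$ with pin in $A$ contains an interval, since this property of $A_0$ passes to homothetic copies and to subsets.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDN21} C.~J. Bishop, H. Drillick and D. Ntalampekos. Falconer's $(K,d)$ distance set conjecture can fail for strictly convex sets $K$ in $\R^d$. \emph{Rev. Mat. Iberoam.} 37, 2021.

\bibitem{BFOP} T. Borges, B. Foster, Y. Ou and E. Palsson. Nonempty interior of pinned distance and tree sets. Preprint, 2025.

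\bibitem{Falconer85} K.~J. Falconer. On the Hausdorff dimensions of distance sets. \emph{Mathematika} 32, 1985.

\bibitem{GIT21} A. Greenleaf, A. Iosevich and K. Taylor. Configuration sets with nonempty interior. \emph{J. Geom. Anal.} 31, 2021.

\bibitem{GIOW20} L. Guth, A. Iosevich, Y. Ou and H. Wang. On Falconer's distance set problem in the plane. \emph{Invent. Math.} 219, 2020.

\bibitem{Hawkes} J. Hawkes. Trees generated by a simple branching process. \emph{J. London Math. Soc. (2)} 24, 1981.

\bibitem{IMT12} A. Iosevich, M. Mourgoglou and K. Taylor. On the Mattila--Sj\"olin theorem for distance sets. \emph{Ann. Acad. Sci. Fenn. Math.} 37, 2012.

\bibitem{IS16} A. Iosevich and S. Senger. Sharpness of Falconer's $\frac{d+1}2$ estimate. \emph{Ann. Acad. Sci. Fenn. Math.} 41, 2016.

\bibitem{Kaufman81} R. Kaufman. On the theorem of Jarn\'{\i}k and Besicovitch. \emph{Acta Arith.} 39, 1981.

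\bibitem{KM75} R. Kaufman and P. Mattila. Hausdorff dimension and exceptional sets of linear transformations. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 1, 1975.

\bibitem{Kechris} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Keleti} T. Keleti. A 1-dimensional subset of the reals that intersects each of its translates in at most a single point. \emph{Real Anal. Exchange} 24, 1998/99.

\bibitem{Liu19} B. Liu. An $L^2$-identity and pinned distance problem. \emph{Geom. Funct. Anal.} 29, 2019.

\bibitem{Mathe} A. M\'ath\'e. Sets of large dimension not containing polynomial configurations. \emph{Adv. Math.} 316, 2017.

\bibitem{Mattila95} P. Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem{Mattila15} P. Mattila. \emph{Fourier Analysis and Hausdorff Dimension}. Cambridge University Press, 2015.

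\bibitem{MS99} P. Mattila and P. Sj\"olin. Regularity of distance measures and sets. \emph{Math. Nachr.} 204, 1999.

\bibitem{MW07} D. Mubayi and J. Williford. On the independence number of the Erd\H{o}s--R\'enyi and projective norm graphs and a related hypergraph. \emph{J. Graph Theory} 56, 2007.

\bibitem{PS00} Y. Peres and W. Schlag. Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions. \emph{Duke Math. J.} 102, 2000.

\bibitem{RS14} M. Rams and K. Simon. The dimension of projections of fractal percolations. \emph{J. Stat. Phys.} 154, 2014.

\bibitem{SS} P. Shmerkin and V. Suomala. Patterns in random fractals. arXiv:1703.09553, 2017.

\bibitem{Taylor} M.~E. Taylor. \emph{Partial Differential Equations I}. Springer, 1996.

\bibitem{Valtr} P. Valtr. Strictly convex norms allowing many unit distances and related touching questions. Manuscript, 2005.

\end{thebibliography}

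\end{document}
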